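# Multiplicity one for the Wan–Zhang Models 6–10 over every local field of characteristic zero and every quaternion algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge proved multiplicity one for the split forms of the Wan–Zhang Models 6–10 over $p$-adic fields. We prove it over $\mathbb R$ and $\mathbb C$, and for all quaternionic forms, including those of $E_7$. The main step is a Gelfand–Kazhdan theorem with a single proof for all these models, forms and fields. It needs no enumeration of double cosets and no machine computation.

## 1. Introduction

Let $F$ be a local field of characteristic zero and $\psi$ a nontrivial unitary character of $F$. Models 6–10 of Wan and Zhang [WZ] are strongly tempered spherical pairs with ambient groups
$$\mathrm{GSp}_{10},\qquad \mathrm{GSp}_6\times \mathrm{GL}_2,\qquad \mathrm{GSO}_8\times \mathrm{GL}_2,\qquad \mathrm{GSO}_{12},\qquad E_7^{\rm ad}.$$
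In each model, take the unipotent radical of a parabolic subgroup whose Levi factor has type $A_1^3$. The spherical subgroup is its semidirect product with a diagonal $\mathrm{GL}_2$ (or $\mathrm{PGL}_2$, in Model 10), and it carries a generic character $\xi$.

Each quaternion algebra $D$ over $F$, split or not, gives a form $(G_{i,D},H_{i,D},\xi)$ of Model $i$ [WZ, §1.3]. Precise definitions are in §2. The global conjectures of [WZ] involve every $D$ and every place.

Representations are smooth if $F$ is non-Archimedean. If $F$ is Archimedean, they are Casselman–Wallach representations and functionals are continuous.

**Theorem 1.** *Let $F$ be any local field of characteristic zero, $D$ any quaternion algebra over $F$, and $6\le i\le 10$. Every irreducible representation $\pi$ of $G_{i,D}(F)$ satisfies*
$$\dim \operatorname{Hom}_{H_{i,D}(F)}(\pi,\xi)\le 1 .$$
*If $F$ is non-Archimedean and $D$ is a division algebra, the same bound holds for every representation parabolically induced from an irreducible one.*

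**Previous results.**

- Ge [Ge, Theorem 1.1] proved Theorem 1 for $F$ non-Archimedean and $D$ split.
- For tempered representations in Models 6–9, over $p$-adic fields and $\mathbb C$, Wan and Zhang [WZ] proved a multiplicity formula. Granting the local Langlands correspondence, it gives total multiplicity one in each tempered packet. Their formula does not cover these models over $\mathbb R$, or Model 10.
- The analogue of the multiplicity-one statement is known for two neighbouring models. For Model 4 (Ginzburg–Rallis) it is due to Nien [N], Jiang–Sun–Zhu [JSZ] and Jiang–Li–Xi [JLX]. For Model 5 it is due to Ge–Mukherjee–Zhai [GMZ].

**What is new.** We prove every case of Theorem 1 not covered by [Ge]. For all five models and all irreducible representations, these are:

- $F=\mathbb R$, with $D$ split or division;
- $F=\mathbb C$;
- $F$ non-Archimedean, with $D$ division.

The split non-Archimedean case of Theorem 1 is quoted from [Ge]. None of our proofs depends on it. Our distribution theorem (Theorem 2) does include that case. For $E_7$ it replaces the analysis of 52,416 double cosets in [Ge] by two short lemmas.

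**Method.** Following Shalika [Sh], [JSZ], [JLX] and [Ge], we exclude supports by stabilizer characters and non-nilpotent conormal vectors. We use these tests only at generic points of the Zariski closure of the support. A Jacobson–Morozov argument produces the conormal vectors uniformly (Lemma 6). A minuscule coweight then shows that only four double cosets can survive (Lemma 7).

## 2. The groups and the general statements

### 2.1. Split data

Let $\mathbf G$ be the split adjoint group of type $C_5$ or $E_7$. Fix a pinning with maximal torus $T$. For a simple root $\delta$, write $X_{\pm\delta}$ for the root vectors and $\mathrm{SL}_2(\delta)$ for the corresponding rank-one subgroup. The Dynkin diagram contains a chain
$$\alpha_1-\beta_1-\alpha_2-\beta_2-\alpha_3 .$$
In type $C_5$ this is the whole diagram, and $\alpha_3$ is long. In type $E_7$ these are the Bourbaki nodes $7,6,5,4,2$. The nodes $3$ and $1$ are then called $\gamma_1$ and $\gamma_2$, so that $\beta_2-\gamma_1-\gamma_2$ is a chain.

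Put $I=\{\alpha_1,\alpha_2,\alpha_3\}$ and $c=\frac12(\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee)$. Then
$$\alpha_i(c)=1,\qquad \beta_j(c)=-1,\qquad \gamma_k(c)=0 .$$
So $c$ is a cocharacter of $T$. It generates $X_*(T)$ modulo the coroot lattice, which has index two. It is also minuscule, meaning that $|\delta(c)|\le1$ for all roots $\delta$. Indeed, $c=\frac12(1,-1,1,-1,1)$ in type $C_5$, while in type $E_7$ we have $|c|^2=3/2$ and $|\delta|^2=2$.

Let $L$ be the standard Levi subgroup attached to $I$, and $A$ its centre. Then $L/A=\mathrm{PGL}_2^3$, and $A$ is a split torus whose character lattice has the simple roots outside $I$ as a basis. The diagonal $\mathrm{SL}_2\to\prod \mathrm{SL}_2(\alpha_i)$ kills $-1$, because $c$ is a cocharacter. Its image $H_0\simeq \mathrm{PGL}_2$ has Lie algebra spanned by $c$, $\sum X_{\alpha_i}$ and $\sum X_{-\alpha_i}$.

Let $G$ be **any standard Levi subgroup of $\mathbf G$ containing $L$**, possibly $\mathbf G$ itself. Its centre is a split torus. Let $P=LU$ and $P^-=LU^-$ be the standard and opposite parabolic subgroups of $G$. Grade $\mathfrak g=\bigoplus\mathfrak g(i)$ by giving the roots in $I$ degree $0$ and the other simple roots degree $1$.

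The space $U/[U,U]=\mathfrak g(1)$ is a sum of irreducible $L$-modules $V_\delta$ of lowest weight $\delta$, one for each simple root $\delta\notin I$ of $G$:

- $V_{\gamma_k}$ is a line;
- $V_{\beta_j}$ is the tensor product of the standard representations of $\mathrm{SL}_2(\alpha_j)$ and $\mathrm{SL}_2(\alpha_{j+1})$.

Each $V_\delta$ has a nonzero $H_0$-invariant functional, unique up to scalars. On $V_{\beta_j}$ it is the symplectic pairing.

Put $H=H_0\ltimes U$. Fix a homomorphism $\lambda:H\to\mathbb G_a$ that is nonzero on every $V_\delta$, and put $\xi=\psi\circ\lambda$. Any two choices of $\lambda$ are conjugate under $A(F)$.

Let $g\mapsto g^\top$ be the anti-involution that fixes $T$ pointwise and exchanges $X_{\pm\delta}$ for simple $\delta$. Let $r\in H_0(F)$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $r=r^{-1}=r^\top$. Define the anti-involution
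$$\tau(g)=rg^\top r .$$
It is the identity on $A$, and it is inversion on each $\mathrm{SL}_2(\alpha_i)$ and on $H_0$. In particular it commutes with conjugation by $H_0$. Put $H^-=\tau(H)=H_0U^-$ and $\lambda^-=\lambda\circ\tau$.

We use the letters $\lambda,\lambda^-$ also for the differentials. Let $B$ be the restriction to $\mathfrak g$ of the Killing form of $\operatorname{Lie}\mathbf G$. It is nondegenerate on $\mathfrak g$ and on $\mathfrak t$.

### 2.2. Twisting by $D$

The algebra $D$ is defined by a cocycle in $H_0=\mathrm{PGL}_2$, which we take to be trivial if $D$ is split. Twist $G$ by this cocycle, acting by conjugation. The groups $A,L,U,U^-,H_0,H,H^-$, the grading, and $\lambda,\tau,B$ all descend to the twisted form. **From now on these symbols denote the twisted objects.**

The torus $A$ and the centre of $G$ remain split. We have $H_0(F)=D^\times/F^\times$ and $L/A=H_0^3$. The map $L(F)\to H_0(F)^3$ is onto by Hilbert 90. Over $\overline F$ we identify all the groups with the split ones.

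### 2.3. The Wan–Zhang models

Let $Z_i$ be the intersection of $H_{i,D}$ with the centre of $G_{i,D}$. It is $\mathbb G_m$ for $i\le 9$ and trivial for $i=10$. Modulo $Z_i$, the data of [WZ] are as follows. In each row the subgroup and the character are the images of $H$ and $\xi$.

| Model | $\mathbf G$ | simple roots omitted from $G$ | $G_{i,D}/Z_i$ |
|---|---|---|---|
| 6 | $C_5$ | none | $G$ |
| 7 | $C_5$ | $\beta_1$ | $G$ |
| 8 | $E_7$ | $\beta_1,\gamma_2$ | $G/Z'$ |
| 9 | $E_7$ | $\gamma_2$ | $G/Z'$ |
| 10 | $E_7$ | none | $G$ |

Here $Z'\simeq\mathbb G_m$ is the centre of the Levi subgroup of type $D_6$. The rows for Models 7 and 8 express that these models are the intersections of Models 6 and 9 with the Levi subgroups $\mathrm{GL}_2\times\mathrm{GSp}_6$ and $\mathrm{GL}_2\times\mathrm{GSO}_8$ [WZ, §1.1].

A representation as in Theorem 1 with a nonzero functional is trivial on $Z_i(F)$. Quotient maps by split central tori are onto on $F$-points. So the representation descends to $G_{i,D}/Z_i$ and inflates to $G(F)$, with the same multiplicity. Irreducibility and parabolic induction are preserved.

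It therefore suffices to bound
$$m_G(\pi)=\dim\operatorname{Hom}_{H(F)}(\pi,\xi).$$

### 2.4. Statements

Let $\mathcal Z$ be the Bernstein centre of $G(F)$ or, if $F$ is Archimedean, the algebra of bi-invariant differential operators. Let $\mathcal E$ be the space of $\mathcal Z$-finite generalized functions $\Theta$ on $G(F)$, tempered if $F$ is Archimedean, such that
$$\Theta(h_1\,g\,\tau(h_2))=\xi(h_1)\xi(h_2)\Theta(g)\qquad(h_1,h_2\in H(F)).\tag{1}$$

**Theorem 2.** *For all $F$, $D$ and $G$ as above, every $\Theta\in\mathcal E$ satisfies $\Theta\circ\tau=\Theta$.*

**Theorem 3.** *Suppose that $F$ is Archimedean or that $D$ is a division algebra. Then $m_G(\pi)\le1$ for every irreducible $\pi$. If $F$ is non-Archimedean and $D$ is a division algebra, the bound also holds for representations parabolically induced from irreducible ones.*

By §2.3, Theorem 3 gives all the new cases of Theorem 1.

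The space $\mathcal E$ is stable under $\tau$. To prove Theorem 2 we must therefore show that it has no nonzero *odd* element, that is, no $\Theta\neq0$ with $\Theta\circ\tau=-\Theta$.

We use restriction to slices in the standard form [JSZ, §§2.2–2.3], [JLX, Lemma 2.13]. Let $\sigma$ map a manifold to $G(F)$, and suppose $(h_1,h_2,x)\mapsto h_1\sigma(x)\tau(h_2)$ is a submersion. Then a solution $\Theta$ of (1) pulls back to $\xi\otimes\xi\otimes\sigma^*\Theta$. If $\sigma^*\Theta=0$, then $\Theta$ vanishes on the image of the submersion. When $\sigma$ is algebraic, this operation preserves temperedness.

## 3. The open double coset

**Lemma 4.** *An odd $\Theta\in\mathcal E$ vanishes on $(PP^-)(F)$.*

*Proof.* Extend $\mathrm{SL}_2\to \mathrm{SL}_2(\alpha_i)$ to $\mathrm{GL}_2$ by letting the cocharacter $\operatorname{diag}(s,1)$ go to the fundamental coweight of $\alpha_i$. Scalars map into $A$. The extension is therefore $H_0$-equivariant, and it twists to a homomorphism $j_i:D^\times\to L(F)$. We have $\tau(j_i(x))=j_i(\bar x)$, where the bar is quaternion conjugation. Put
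$$\sigma:A(F)\times D^\times\times D^\times\to L(F),\qquad \sigma(a,x_1,x_2)=a\,j_1(x_1)j_2(x_2).$$

This is a submersion onto the kernel of the third projection $L(F)\to H_0(F)$. Hence $(h_1,h_2,x)\mapsto h_1\sigma(x)\tau(h_2)$ is a submersion onto $(PP^-)(F)=U(F)L(F)U^-(F)$. The restriction $\sigma^*\Theta$ is invariant under simultaneous conjugation of $(x_1,x_2)$, and odd under $(x_1,x_2)\mapsto(\bar x_1,\bar x_2)$.

After pairing with test functions in $a$, it suffices to know the following: *a conjugation-invariant generalized function on $(D^\times)^2$, tempered if $F$ is Archimedean, is invariant under the bar.*

Write $D=F\oplus E$, with $E$ the space of pure quaternions. Conjugation acts through the full group $\mathrm{SO}(E)$, and the bar acts as $-1$ on $E$.

- Suppose $D$ is a division algebra. Any two vectors of $E$ are fixed by a reflection, so the bar preserves each $\mathrm{SO}(E)$-orbit. The claim follows by averaging test functions over this compact group.
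- Suppose $F$ is Archimedean. Every tempered $\mathrm{SO}(E)$-invariant generalized function on $E^k$ with $k<\dim E$ is $\mathrm O(E)$-invariant ([Prz, Theorem C.7]; see [JSZ, Proposition 1.5]). This gives the claim on $D^2$. To deduce it on $(D^\times)^2$, multiply by compactly supported functions of $(\mathrm{Nrd}\,x_1,\mathrm{Nrd}\,x_2)\in (F^\times)^2$ and extend by zero.
- Suppose $F$ is non-Archimedean and $D$ is split. Conjugation-invariant distributions on $\mathrm{GL}_2(F)^2$ are transpose-invariant [Pra, Proposition 4.5], and the bar is a conjugate of the transpose. ∎

## 4. Two constraints on the support

Let $0\ne\Theta\in\mathcal E$ have support $S$, and let $Y$ be an irreducible component of the Zariski closure of $S$. Then $Y$ is defined over $F$, and $S\cap Y$ is Zariski dense in $Y$. The group $H$ is connected and $H(F)$ is Zariski dense in it, so $HYH^-=Y$.

Identify $T_yG$ with $\mathfrak g$ by $X\mapsto Xy$. At a smooth point $y$ of $Y$, put $N_y=(T_yY)^\perp\subset\mathfrak g$, using the form $B$. For any $y\in G$, put
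$$\mathfrak s_y=\mathfrak h\cap\operatorname{Ad}(y)\mathfrak h^-,\qquad \Lambda_y(X)=\lambda(X)-\lambda^-(\operatorname{Ad}(y^{-1})X)\quad (X\in\mathfrak s_y).$$

**Lemma 5.** *There is a smooth, dense, open, $H\times H^-$-stable subvariety $Y^\circ\subset Y$, disjoint from the other components, such that for all $y\in Y^\circ(\overline F)$:*

- **(N)** *$N_y$ consists of nilpotent elements;*
- **(C)** *$\Lambda_y=0$.*

Here "nilpotent" means that all homogeneous invariant polynomials of positive degree vanish. In particular, (N) implies that $N_y$ is isotropic for $B$ and that $N_y\cap\mathfrak t=0$.

*Proof.* Let $Y^\circ$ be the set of smooth points of $Y$ that lie on no other component and at which $\dim\mathfrak s_y$ is minimal. Near an $F$-point of $Y^\circ$, the support $S$ lies in the submanifold $Y^\circ(F)$.

*Proof of* (N). The condition is Zariski closed on $Y^\circ$, so we may assume $y\in S$.

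Let $F$ be non-Archimedean. The wave front set of a $\mathcal Z$-finite distribution is nilpotent [AGS, Theorem A]. For a distribution supported on a submanifold, the wave front set is stable under translation by conormal vectors [JLX, Theorem 2.19]. It therefore contains $N_y$ at the support point $y$.

Let $F$ be Archimedean, and let $p$ be a homogeneous invariant polynomial of positive degree. It is the principal symbol of an element of $\mathcal Z$. By $\mathcal Z$-finiteness, $\Theta$ is killed by an operator with principal symbol $p^k$ for some $k\ge1$. Shalika's lemma [JSZ, Lemma 2.2] says that an operator of positive order, whose symbol is nonzero on each conormal space of a submanifold, kills no nonzero generalized function supported there. Hence $p|_{N_y}=0$.

*Proof of* (C). The spaces $\mathfrak s_y$ form a vector bundle on $Y^\circ$, so $Y'=\{y\in Y^\circ:\Lambda_y\ne0\}$ is open and invariant. Suppose it is nonempty.

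The functional $\Lambda_y$ is the differential of a homomorphism $H\cap yH^-y^{-1}\to\mathbb G_a$, so it kills semisimple elements. By the Jordan decomposition, for any field $K\supset F$ and any $y\in Y'(K)$, it is nonzero on some nilpotent element of $\mathfrak s_y(K)$.

Let $F$ be non-Archimedean. Then the character in (1) is nontrivial on a unipotent subgroup of the stabilizer of each point of $Y'(F)$. So no orbit in $Y'(F)$ carries an equivariant distribution. By [BZ, Theorem 6.9 and §6.15], neither does $Y'(F)$. This contradicts $S\cap Y'\neq\emptyset$.

Let $F$ be Archimedean, and take $K=F(Y)$. On a dense open subset of $Y'$ we obtain a regular family of nilpotent elements $X(y)\in\mathfrak s_y$ such that $d\psi(\Lambda_y(X(y)))$ is a nonzero constant. Work near a point of $S$ in this open subset.

Extend $X(y)$ and $\operatorname{Ad}(y^{-1})X(y)$ to smooth maps $X_1,X_2$ from a neighbourhood in $G(F)$ to $\mathfrak h$ and $\mathfrak h^-$. Consider the real vector field
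$$V(g)=X_1(g)g-gX_2(g).$$
By (1), $V\Theta=a\Theta$, where $a$ is a smooth function equal to a nonzero constant on $Y$.

The field $V$ vanishes along $Y$. Since $\mathfrak h+\operatorname{Ad}(y)\mathfrak h^-\subset T_yY$, its linearization on $\mathfrak g/T_yY$ is induced by $\operatorname{ad}X(y)$ and is nilpotent. So $V$ preserves the filtration by transversal order on generalized functions supported on $Y$, and acts on each graded piece by a nilpotent bundle endomorphism. Thus $V-a$ is injective on such generalized functions. Hence $\Theta$ vanishes near a point of its support, a contradiction. ∎

## 5. Geometry of the support

Keep the notation of §4. After shrinking $Y^\circ$, we may assume that it lies in one geometric double coset $P\dot wP^-$. We take $w$ minimal in $W_LwW_L$, so that $w^{\pm1}\alpha_i>0$ for all $i$.

**Lemma 6.** *For $y\in Y^\circ(\overline F)$, both $\lambda$ and $\lambda^-\circ\operatorname{Ad}(y^{-1})$ vanish on $\mathfrak u\cap\operatorname{Ad}(y)\mathfrak u^-$.*

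*Proof.* Translating by $U\times U^-$, we may assume $y\in L\dot wL$. Then
$$\mathfrak g(i,j)=\mathfrak g(i)\cap\operatorname{Ad}(y)\mathfrak g(-j)$$
is a bigrading of $\mathfrak g$. Put $P'=yP^-y^{-1}$, with unipotent radical $U'$. Thus $\mathfrak p=\mathfrak g(\ge0,*)$ and $\mathfrak p'=\mathfrak g(*,\ge0)$.

Write $\lambda=B(f,\cdot)$ on $\mathfrak u$, with $f\in\mathfrak g(-1,*)$. Write $\lambda^-\circ\operatorname{Ad}(y^{-1})=B(f',\cdot)$ on $\mathfrak u'$, with $f'\in\mathfrak g(*,-1)$. By (C), $f-f'$ is orthogonal to $\mathfrak u\cap\mathfrak u'=\mathfrak g(\ge1,\ge1)$. Therefore
$$f=f_0+f_1,\qquad f'=f_0+f_1',$$
with $f_0\in\mathfrak g(-1,-1)$, $f_1\in\mathfrak g(-1,\ge0)$ and $f_1'\in\mathfrak g(\ge0,-1)$. We must show that $f_0=0$.

Suppose not, and complete the nilpotent element $f_0$ to an $\mathfrak{sl}_2$-triple $(e,h,f_0)$. Let $e_0$ be the $(1,1)$-component of $e$ and $h_0$ the $(0,0)$-component of $h$. Then $[e_0,f_0]=h_0$ and $[h_0,f_0]=-2f_0$. By Morozov's lemma, $h_0$ is the neutral element of an $\mathfrak{sl}_2$-triple. Hence $B(h_0,h_0)\neq0$.

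The map $\rho:P\times P'\to PyP^-$ given by $\rho(p,p')=pp'y$ is smooth. The element $\operatorname{Ad}(p)e_0$ lies in $\mathfrak s_{pp'y}$, and
$$\Lambda_{pp'y}(\operatorname{Ad}(p)e_0)=B(f,\operatorname{Ad}(p)e_0)-B(f',\operatorname{Ad}(p')^{-1}e_0).$$
By (C), this function vanishes on the smooth variety $\rho^{-1}(Y^\circ)$. Differentiating at $(1,1)$ gives
$$B([e_0,f],Z)+B([e_0,f'],Z')=0\qquad\text{for } Z\in\mathfrak p,\ Z'\in\mathfrak p' \text{ with } Z+Z'\in T_yY.\tag{2}$$

Put $C=h_0+[e_0,f_1]+[e_0,f_1']$. The term $[e_0,f_1']\in\mathfrak g(\ge1,0)$ is orthogonal to $\mathfrak p$. The term $[e_0,f_1]\in\mathfrak g(0,\ge1)$ is orthogonal to $\mathfrak p'$. So the left side of (2) equals $B(C,Z+Z')$.

Since $T_yY\subset\mathfrak p+\mathfrak p'$, it follows that $C\in N_y$. But the bidegrees give $B(C,C)=B(h_0,h_0)\ne0$, contradicting (N). ∎

Put $\operatorname{Inv}(w)=\{\delta>0:w^{-1}\delta<0\}$. By minimality of $w$, this is the set of roots of $\mathfrak u\cap\operatorname{Ad}(\dot w)\mathfrak u^-$. Note that $\lambda^-(h^\top)=\lambda(h)$. For a point $y=l\dot w\,l'^\top\in Y^\circ$ with $l,l'\in L$, Lemma 6 therefore says that
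$$\lambda(\operatorname{Ad}(l)\mathfrak g_\delta)=0\quad(\delta\in\operatorname{Inv}(w)),\qquad \lambda(\operatorname{Ad}(l')\mathfrak g_\delta)=0\quad(\delta\in\operatorname{Inv}(w^{-1})).\tag{3}$$

Let
$$\Sigma=I\cup\{\alpha_1+\beta_1,\ \beta_1+\alpha_2,\ \alpha_2+\beta_2,\ \beta_2+\alpha_3,\ \gamma_1,\ \gamma_2\},$$
with the $\gamma_k$ omitted in type $C_5$. We claim that *neither $\operatorname{Inv}(w)$ nor $\operatorname{Inv}(w^{-1})$ meets $\Sigma$.*

The roots in $I$ are excluded by minimality. The $\gamma_k$ are excluded by (3), because $\lambda\circ\operatorname{Ad}(l)$ is nonzero on the line $V_{\gamma_k}$. If $\beta_j+\alpha_i\in\operatorname{Inv}(w)$, then also $\beta_j\in\operatorname{Inv}(w)$, because $w^{-1}\alpha_i>0$. By (3), the nondegenerate bilinear form $\lambda\circ\operatorname{Ad}(l)$ on $V_{\beta_j}$ would then have a zero row or column. The same arguments apply to $w^{-1}$.

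**Lemma 7.** *Let $w$ lie in the Weyl group of $\mathbf G$. If neither $\operatorname{Inv}(w)$ nor $\operatorname{Inv}(w^{-1})$ meets $\Sigma$, then $w\in\{1,\ s_{\beta_1},\ s_{\beta_2},\ s_{\beta_1}s_{\beta_2}\}$.*

*Proof.* **Step 1.** We show that a positive root $\delta$ with $\delta(c)\ge0$ is a sum of elements of $\Sigma$.

Let $x_i$ and $y_j$ be the coefficients of $\alpha_i$ and $\beta_j$ in $\delta$. By hypothesis $y_1+y_2\le x_1+x_2+x_3$. We must pair each copy of a $\beta_j$ with its own copy of an adjacent $\alpha_i$. By Hall's marriage theorem, it suffices to check that $y_1\le x_1+x_2$ and $y_2\le x_2+x_3$.

If $y_1>x_1+x_2$, then $x_3>y_2$, and so $\delta(\alpha_3^\vee)=2x_3-y_2\ge y_2+2$. Cartan integers here are at most $2$, so $y_2=0$. The support of $\delta$ then contains $\beta_1$ and $\alpha_3$ but not $\beta_2$. This is impossible, since the support of a root is connected. The other inequality follows in the same way, using $\alpha_1^\vee$.

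Since $c$ is minuscule, we conclude that $\delta(c)=-1$ for all $\delta\in\operatorname{Inv}(w)\cup\operatorname{Inv}(w^{-1})$.

**Step 2.** Let $w=s_{\delta_1}\cdots s_{\delta_n}$ be a reduced word, and put $\mu=\sum_k\delta_k^\vee$. The elements of $\operatorname{Inv}(w)$ are the roots $s_{\delta_1}\cdots s_{\delta_{k-1}}\delta_k$. Step 1 and induction on $k$ give
$$\delta_k\Big(c+\sum_{u<k}\delta_u^\vee\Big)=-1,\qquad s_{\delta_k}\cdots s_{\delta_1}c=c+\sum_{u\le k}\delta_u^\vee .$$
Applied to $w^{-1}$, the same argument gives $\delta_k(c+\sum_{u>k}\delta_u^\vee)=-1$. Adding the two equations and using $\delta_k(\delta_k^\vee)=2$, we obtain
$$\delta(2c+\mu)=0\qquad\text{for every simple root $\delta$ occurring in the word.}$$

Let $a_i,b_j,g_k$ count the occurrences of $\alpha_i,\beta_j,\gamma_k$, with $g_k=0$ in type $C_5$. The equations are as follows.

| if this root occurs | then |
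|---|---|
| $\alpha_1$ | $2a_1+2=b_1$ |
| $\alpha_2$ | $2a_2+2=b_1+b_2$ |
| $\alpha_3$ | $2a_3+2=b_2$ in type $E_7$; $\ a_3+1=b_2$ in type $C_5$ |
| $\beta_1$ | $2b_1=a_1+a_2+2$ |
| $\beta_2$ | $2b_2=a_2+a_3+g_1+2$ |
| $\gamma_1$ | $2g_1=b_2+g_2$ |
| $\gamma_2$ | $2g_2=g_1$ |

**Step 3.** In the dominance order, $c+\mu=w^{-1}c$ is at most the dominant minuscule coweight. The coefficients of that coweight at $(\beta_1^\vee,\beta_2^\vee)$ are $(1,2)$ in type $C_5$ and $(2,3)$ in type $E_7$. Hence $b_1\le2$ and $b_2\le3$. Now:

- The first row forces $a_1=0$.
- If $a_2>0$, the second row gives $a_2=1$ and $b_1+b_2=4$. Then $b_1>0$, so $2b_1=3$. Hence $a_2=0$.
- If $a_3>0$, then in type $E_7$ we get $b_2\ge4$. In type $C_5$ we get $2(a_3+1)=2b_2=a_3+2$. Both are impossible, so $a_3=0$.
- In all cases $2g_2\le g_1$. If $g_1>0$, then $b_2=2g_1-g_2\ge\frac32g_1>0$, and so $g_1+2=2b_2\ge3g_1$. This gives $g_1=1$ and $2b_2=3$. Hence $g_1=g_2=0$.

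Only the commuting reflections $s_{\beta_1}$ and $s_{\beta_2}$ remain. ∎

**Proposition 8.** *Suppose that $0\ne\Theta\in\mathcal E$ vanishes on $(PP^-)(F)$. Then $D$ is split, $w=s_\beta$ for some $\beta\in\{\beta_1,\beta_2\}$, and $S\cap Y^\circ$ meets $T(F)\dot s_\beta$.*

*Proof.* The hypothesis gives $w\neq1$. By Lemma 7, $w$ is $s_{\beta_1}$, $s_{\beta_2}$ or $s_{\beta_1}s_{\beta_2}$. In each case $w^{-1}\alpha_2$ is a root of $U$. So for $y\in Y^\circ(F)$, the image of $P\cap yP^-y^{-1}$ in $L=P/U$ is a proper parabolic $F$-subgroup. If $D$ were a division algebra, $L/A=H_0^3$ would be anisotropic. Hence $D$ is split.

**Normal forms.** This part of the argument is valid over $F$ as well as over $\overline F$. Let $N_L=\prod U_{\alpha_i}$ and $N_L^-=N_L^\top$. For $l\in L$, let $\ell_i(l)$ be the image of the lowest weight line under the $i$-th component of $l$ in $\mathrm{PGL}_2^3$. Since $\lambda$ is the symplectic pairing on $V_{\beta_j}$,
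$$\lambda(\operatorname{Ad}(l)\mathfrak g_{\beta_j})=0\iff \ell_j(l)=\ell_{j+1}(l).$$
Up to $U\times U^-$, any point of $Y^\circ$ has the form $y=l\dot wl'^\top$.

Suppose $w=s_{\beta_1}s_{\beta_2}$, and put $v=w$. By (3) the three lines of $l$ coincide, as do those of $l'$. Thus $l,l'\in H_0N_L^-T$, and $y\in H_0N_L^-T\dot vN_LH_0$. All the $v^{\pm1}\alpha_i$ are roots of $U$, so $N_L^-T\dot vN_L\subset UT\dot vU^-$. Hence $y\in HT\dot vH^-$.

Suppose $w=s_\beta$. Put $\alpha=\alpha_2$, let $\alpha'$ be the other neighbour of $\beta$ in $I$, and let $\alpha''$ be the third element of $I$. By (3), $l,l'\in H_0N_L^-T\,\mathrm{SL}_2(\alpha'')$. The group $\mathrm{SL}_2(\alpha'')$ commutes with $\mathrm{SL}_2(\beta)$. Its Bruhat decomposition gives
$$y\in H_0N_L^-T\dot vN_LH_0,\qquad v=s_\beta\ \text{ or }\ v=s_{\alpha''}s_\beta .$$
We have $H_0N_L^-=H_0U_{-\alpha}U_{-\alpha'}$ and $N_LH_0=U_\alpha U_{\alpha'}H_0$. Also $v^{\pm1}\alpha$ and $v^{\pm1}\alpha'$ are roots of $U$. So again $y\in HT\dot vH^-$.

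It now suffices to show that $Y\cap HT\dot vH^-$ is not dense in $Y$ when $v=s_{\beta_1}s_{\beta_2}$ or $v=s_{\alpha''}s_\beta$. Indeed, the dense set $S\cap Y^\circ$ then contains a point of $H(F)T(F)\dot s_\beta H^-(F)$, and $S\cap Y^\circ$ is stable under $H(F)\times H^-(F)$.

**Density forces $T\dot v\subset Y$.** Work over $\overline F$, and suppose $Y\cap HT\dot vH^-$ is dense in $Y$. Then $H\times Y_T\times H^-\to Y$ is dominant for some irreducible component $Y_T$ of $\{t\in T:t\dot v\in Y\}$. By generic smoothness and homogeneity, there is a smooth point $t$ of $Y_T$ with $y=t\dot v\in Y^\circ$ and
$$T_yY=\mathfrak h+T_tY_T+\operatorname{Ad}(y)\mathfrak h^-.$$

The variety $Y_T$ is stable under the cocharacters $c$ and $vc$, so both lie in $T_tY_T$. Modulo root spaces, $\mathfrak h$ is spanned by $c$, and $\operatorname{Ad}(y)\mathfrak h^-$ is spanned by $vc$. So every element of $\mathfrak t$ orthogonal to $T_tY_T$ lies in $N_y$, and is zero by (N).

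Therefore $Y_T=T$. By (C), $\Lambda_{t\dot v}=0$ for all $t$ in a dense open subset of $T$. We show that this is false for the two elements $v$ in question. Write $y=t\dot v$.

**The case $v=s_{\beta_1}s_{\beta_2}$.** The element $X=\operatorname{Ad}(y)\sum X_{\alpha_i}$ lies in $\mathfrak u\cap\operatorname{Ad}(y)\mathfrak h_0\subset\mathfrak s_y$. As a function of $t$, $\Lambda_y(X)=\lambda(X)$ is a linear combination of the distinct characters $v\alpha_i$. The coefficient of $v\alpha_1=\alpha_1+\beta_1$ is nonzero, because $\lambda$ is nonzero on that root space. This is a contradiction.

**The case $v=s_{\alpha''}s_\beta$.** Write $\operatorname{Ad}(y)X_{\alpha''}=kX_{-\alpha''}$, where $k$ is a nonzero constant multiple of $\alpha''(t)^{-1}$. Put
$$X=\operatorname{Ad}(y)(X_\alpha+X_{\alpha'})+k\sum_iX_{-\alpha_i}\ \in\ \mathfrak u+\mathfrak h_0 .$$
Then
$$\operatorname{Ad}(y^{-1})X=\sum_iX_{\alpha_i}+k\operatorname{Ad}(y^{-1})(X_{-\alpha}+X_{-\alpha'})\ \in\ \mathfrak h_0+\mathfrak u^- ,$$
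so $X\in\mathfrak s_y$. As a function of $t$, $\Lambda_y(X)$ is a linear combination of the four distinct characters $v\alpha$, $v\alpha'$, $\alpha-\alpha''$ and $\alpha'-\alpha''$. The coefficient of $v\alpha=\alpha_2+\beta$ is nonzero. This is again a contradiction. ∎

## 6. Proof of Theorem 2

Suppose $0\ne\Theta\in\mathcal E$ is odd. By Lemma 4, Proposition 8 applies. In particular $D$ is split, so the theorem is already proved for division algebras.

Since $r\in H_0(F)$, we have
$$\Theta(h_1gh_2^\top)=\xi(h_1)\xi(h_2)\Theta(g),\qquad \Theta(g^\top)=-\Theta(g).\tag{4}$$

Let $\beta$ be as in Proposition 8, and let $T_\beta=\ker\beta$, which is a torus. Extend $\mathrm{SL}_2\to\mathrm{SL}_2(\beta)$ to $j:\mathrm{GL}_2\to G$ by $j(\operatorname{diag}(s,1))=c(s)^{-1}$. This homomorphism commutes with transposition, and its image commutes with $T_\beta$.

Since $T(F)=c(F^\times)T_\beta(F)$ and $c(F^\times)\subset H(F)$, Proposition 8 provides a point
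$$y=t_0\,j\begin{pmatrix}0&1\\1&0\end{pmatrix}\in S\cap Y^\circ,\qquad t_0\in T_\beta(F).$$
It satisfies $y^\top=y$. We will show that there is at most one odd direction transverse to the orbit of $y$, and that $\Theta$ can be made a delta function in that direction.

### Step 1. An odd function that kills $\Theta$

Let $R\subset P$ be the unipotent radical of the standard parabolic subgroup of $G$ with Levi factor $T\,\mathrm{SL}_2(\beta)$. Near $y$ we have the coordinates
$$g=n\,t\,j\begin{pmatrix}a&p\\q&z\end{pmatrix}n'^\top,\qquad n,n'\in R,\quad t\in T_\beta,\quad az-pq=-1 .$$
Transposition exchanges $n$ with $n'$ and $p$ with $q$. Points with $z\ne0$ lie in $PP^-$, so near $y$ the support $S$ lies in $\{z=0\}$.

Put
$$\nu(n)=\lambda(\operatorname{Ad}(n)X_\beta),\qquad \phi(g)=p\,\nu(n)-q\,\nu(n').$$
Then $\phi(g^\top)=-\phi(g)$. Also $d\phi(y)\ne0$, because $\lambda([X_{\alpha_2},X_\beta])\neq0$.

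Multiplying the $2\times2$ matrix by upper unipotents on the left, and by lower unipotents on the right, gives the vector fields
$$\mathcal L=q\,\partial_a+z\,\partial_p,\qquad \mathcal R=p\,\partial_a+z\,\partial_q .$$
At $g$, these are the left action of $\operatorname{Ad}(n)X_\beta\in\mathfrak u$ and the right action of $(\operatorname{Ad}(n')X_\beta)^\top\in\mathfrak u^-$. They satisfy
$$p\mathcal L-q\mathcal R=z\,(p\,\partial_p-q\,\partial_q).\tag{5}$$

*Let $F$ be non-Archimedean.* When $z=0$, identity (5) says that $X=p\operatorname{Ad}(n)X_\beta$ lies in $\mathfrak s_g$ and that $\Lambda_g(X)=\phi(g)$. By (C), the support of $\Theta$ near $y$ lies in $\{\phi=0\}$.

*Let $F$ be Archimedean.* We first remove the derivatives in $z$. Let $\omega$ be the fundamental weight of $\mathbf G$ attached to $\beta$. It vanishes on $c$, so it is a character of $T$. Let $v$ be a lowest weight vector in the irreducible representation of $\mathbf G$ with lowest weight $-\omega$. Let $v^*$ be the highest weight vector of the dual with $\langle v^*,v\rangle=1$, and put
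$$\Delta(g)=\langle v^*,gv\rangle .$$
This function is left $H$-invariant and right $H^-$-invariant. It is transpose-invariant, as one checks on the open Bruhat cell for the Borel subgroup. In our coordinates, $\Delta=\omega(t)^{-1}z$.

Near $y$, the generalized function $\Theta$ has finite order and is supported on $\{\Delta=0\}$. Multiply it by a monomial in $\Delta$ and $\overline\Delta$ of the largest degree for which the germ at $y$ stays nonzero, and call the result $\Theta$ again. Now (4) still holds, $y$ is still in the support, and $z\Theta=\bar z\Theta=0$ near $y$. We no longer need $\mathcal Z$-finiteness.

Equivariance gives $\mathcal L\Theta=\kappa\nu(n)\Theta$ and $\mathcal R\Theta=\kappa\nu(n')\Theta$, where $\kappa\neq0$ depends only on $\psi$. For $F=\mathbb C$, the vector fields are read as holomorphic ones. By (5),
$$\kappa\,\phi\,\Theta=(p\,\partial_p-q\,\partial_q)(z\Theta)=0\quad\text{near }y.$$
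For $F=\mathbb C$, the conjugate vector fields give $\bar\phi\,\Theta=0$ in the same way.

### Step 2. The stabilizer of $y$

We claim that $\mathfrak s_y=\mathfrak g_\beta$. Let $X\in\mathfrak s_y$ and $X'=\operatorname{Ad}(y^{-1})X\in\mathfrak h^-$. An element of $\mathfrak h$ or $\mathfrak h^-$ has equal coefficients along the three $X_{\alpha_i}$, and equal coefficients along the three $X_{-\alpha_i}$.

Since $s_\beta\alpha_2$ is a root of $U$, the element $X$ has no $\alpha_2$-component and $X'$ has no $(-\alpha_2)$-component. Since $s_\beta$ fixes $\alpha''$, it follows that neither $X$ nor $X'$ has any $\pm\alpha_i$-component. The $\mathfrak t$-component of $X$ lies in $Fc\cap Fs_\beta c$, which is zero because $s_\beta c=c+\beta^\vee$. Thus $X\in\mathfrak u\cap\operatorname{Ad}(y)\mathfrak u^-=\mathfrak g_\beta$, as claimed.

### Step 3. A slice on which transposition is a reflection

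Define an involution of $\mathfrak g$ by $\theta(X)=-\operatorname{Ad}(y)X^\top$, and let $\mathfrak g^{\pm}$ be its $\pm1$-eigenspaces. Then
$$(\exp(X)y)^\top=\exp(-\theta X)\,y,\qquad \theta\mathfrak h=\operatorname{Ad}(y)\mathfrak h^- .$$

Over $\overline F$ we can write $y=xx^\top$, because $t_0$ has a square root in $T_\beta$ and every invertible symmetric matrix has this form. So $\theta$ is conjugate to $X\mapsto-X^\top$. It follows that $\dim\mathfrak g^+$ is the number of positive roots of $G$, which is $\dim\mathfrak u+3=\dim\mathfrak h$.

The kernel of $1+\theta:\mathfrak h\to\mathfrak g^+$ lies in $\mathfrak h\cap\theta\mathfrak h=\mathfrak s_y$. By Step 2, $(1+\theta)\mathfrak h$ has codimension at most one in $\mathfrak g^+$.

Since $\phi$ is odd, $d\phi(y)$ vanishes on $\mathfrak g^-$. It is therefore nonzero on $\mathfrak g^+$. So we can choose $X_1\in\mathfrak g^+$ with
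$$d\phi(y)(X_1)\ne0,\qquad \mathfrak g^+=(1+\theta)\mathfrak h+FX_1 .$$
For $(X,s)$ near $0$ in $\mathfrak g^-\times F$, put $\sigma(X,s)=\exp(X+sX_1)\,y$.

We have $\mathfrak h+\theta\mathfrak h+\mathfrak g^-+FX_1=\mathfrak g$, so $\sigma$ is a slice in the sense of §2.4. Also $\sigma(X,s)^\top=\sigma(X,-s)$. Hence $\sigma^*\Theta$ is odd in $s$, and $\phi\circ\sigma$ equals $s$ times a function that does not vanish at $0$.

Now apply Step 1. If $F$ is non-Archimedean, $\sigma^*\Theta$ is supported on $\{s=0\}$ near $0$. If $F$ is Archimedean, it is killed by $s$ and $\bar s$ near $0$. In both cases it has the form $\Theta_1(X)\otimes\delta_0(s)$ near $0$, which is even in $s$.

Being both odd and even, $\sigma^*\Theta$ vanishes near $0$. So $\Theta$ vanishes near $y$, a point of its support. This contradiction proves Theorem 2. ∎

## 7. Proof of Theorem 3

We use the Gelfand–Kazhdan criterion in the following form ([SZ, Theorem 2.3(a)] for Archimedean $F$, and [JLX, Theorem 2.21] otherwise). Let $S_1,S_2$ be closed subgroups of $G(F)$ with characters $\chi_1,\chi_2$. Consider the $\mathcal Z$-eigen generalized functions, tempered if $F$ is Archimedean, that satisfy $\Theta(s_1gs_2)=\chi_1(s_1)\chi_2(s_2)^{-1}\Theta(g)$. If one anti-involution fixes all of them, then every irreducible $\pi$ satisfies
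$$\dim\operatorname{Hom}_{S_1}(\pi,\chi_1)\cdot\dim\operatorname{Hom}_{S_2}(\pi^\vee,\chi_2)\le1 .$$

Put $\xi^-=\psi\circ\lambda^-$. Theorem 2 then gives, for every irreducible $\pi$,
$$m_G(\pi)\cdot\dim\operatorname{Hom}_{H^-(F)}\big(\pi^\vee,(\xi^-)^{-1}\big)\le1 .\tag{6}$$

### 7.1. Archimedean fields

The automorphism $\vartheta(g)=\tau(g)^{-1}$ carries $(H,\xi)$ to $(H^-,(\xi^-)^{-1})$. So the second factor in (6) is $m_G(\pi^\vee\circ\vartheta)$. Over $\overline F$, the map $\vartheta$ differs from the Chevalley involution $g\mapsto (g^\top)^{-1}$ by an inner automorphism.

Adams [A, Theorem 1.2 and Corollary 1.4] proved that every connected reductive group over $\mathbb R$ has an $\mathbb R$-rational Chevalley involution $C$ with $\pi\circ C\simeq\pi^\vee$ for all irreducible $\pi$. We apply this to $G$, after restriction of scalars if $F=\mathbb C$.

Any two Chevalley involutions differ geometrically by an inner automorphism. So $\vartheta C^{-1}$ is an $F$-point of the adjoint group of $G$. It lifts to $G(F)$, because the centre of $G$ is a split torus. Hence $\pi^\vee\circ\vartheta\simeq\pi$, and (6) reads $m_G(\pi)^2\le1$.

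### 7.2. Non-Archimedean fields, $D$ a division algebra

Here we do not use a dualizing involution. We reduce instead to unitary representations of Levi subgroups. In this case $P$ is a minimal parabolic subgroup, $A$ is a maximal split torus, and $H_0(F)$ is compact.

**Lemma 9.** *If $\pi$ is irreducible and unitary, then $m_G(\pi)\le1$.*

*Proof.* The representation $\pi^\vee$ is the complex conjugate of $\pi$. So the second factor in (6) equals $\dim\operatorname{Hom}_{H^-(F)}(\pi,\xi^-)$. It suffices to show that $(H^-,\lambda^-)$ is $G(F)$-conjugate to $(H,\lambda)$.

Since $P$ and $P^-$ are minimal, some $g\in G(F)$ normalizes $L$ and conjugates $U^-$ to $U$. On $L/A=H_0^3$, it acts by a permutation of the factors composed with $F$-automorphisms of the factors. Those automorphisms are conjugations by elements of $H_0(F)$.

Since $L(F)\to H_0(F)^3$ is onto, we may modify $g$ so that it acts by a pure permutation. Then $g$ normalizes $H_0A$, and hence its derived group $H_0$. Thus $gH^-g^{-1}=H$. The transported character $H\to\mathbb G_a$ is nonzero on every $V_\delta$, so it is $A(F)$-conjugate to $\lambda$. ∎

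The functor of $(H(F),\xi)$-coinvariants is exact, because $U$ is unipotent and $H_0(F)$ is compact. For the same reason, every continuous homomorphism $H(F)\to\mathbb R_{>0}$ is trivial.

Let $Q=MN$ be a standard parabolic subgroup of $G$ containing $P$, with opposite $Q^-=MN^-$. Then $M$ is again one of the groups of §2, with subgroup $H_M=H\cap M$, and $H=H_M\ltimes N$. The next lemma is the heredity argument of Rodier [R] and Casselman–Shalika [CS].

**Lemma 10.** *For every smooth representation $\sigma$ of $M(F)$, we have $m_G(\operatorname{Ind}_{Q^-}^G\sigma)=m_M(\sigma)$.*

*Proof.* Filter the induced representation by the Bruhat cells $Q^-(F)\,w\,U(F)$. Here $w$ lies in the relative Weyl group and is minimal in $W_Mw$.

If $w\neq1$, choose a simple relative root $a$ with $wa<0$. By minimality, $wa$ is not a root of $M$. So the root group $U_a$ lies in $w^{-1}N^-w$ and acts trivially on the inducing representation. But $\xi$ is nontrivial on $U_a(F)$. Hence this cell has no $(U(F),\xi)$-coinvariants.

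The sections supported on the open cell $Q^-(F)N(F)$ form the compact induction of $\sigma$ from $H_M(F)$ to $H(F)$. All modular characters are trivial on these groups. Frobenius reciprocity and exactness now give the result. ∎

Let $\pi$ be irreducible. It is a subquotient of $\operatorname{Ind}_{Q^-}^G(\sigma_0\otimes\chi)$ for some $Q$, some irreducible unitary supercuspidal representation $\sigma_0$ of $M(F)$, and some positive character $\chi$. The character $\chi$ is trivial on $H_M(F)$. By exactness, Lemma 10, and Lemma 9 applied to $M$,
$$m_G(\pi)\le m_M(\sigma_0\otimes\chi)=m_M(\sigma_0)\le1 .$$

This bound also applies to every Levi subgroup $M$ in place of $G$. Lemma 10 then gives the assertion about induced representations. This proves Theorem 3, and with it Theorem 1. ∎
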